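\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uY}{\underline{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Hilbertian Krull domains are integrally Hilbertian]{A short proof that Hilbertian Krull domains\\ are integrally Hilbertian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
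A theorem of Behajaina, D\`ebes and K\"onig says that a Hilbertian Krull domain is integrally Hilbertian: in the absence of fixed divisors, irreducible polynomials have many specializations that are irreducible over the ring itself. We prove it in about a page, from Gauss's lemma, a B\'ezout relation and one polynomial identity. The proof allows fixed divisors, and shows that all other divisors can be avoided. It also bypasses an approximation lemma of the original argument which does not hold in every Krull domain. Adding Kronecker's substitution, we obtain short proofs that polynomial rings over arbitrary domains are integrally Hilbertian, and that the polynomial Schinzel hypothesis holds over every Hilbertian ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hilbert's irreducibility theorem allows one to assign values to some of the indeterminates of an irreducible polynomial and to keep it irreducible over the \emph{field} of rationals. Over a \emph{ring}, the specialized polynomial has a second way of being reducible: its coefficients may have a common factor. Sometimes the same factor appears for all values of the parameters. A ring is \emph{integrally Hilbertian} when this is the only obstruction.

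The main theorem of Behajaina, D\`ebes and K\"onig \cite{BDK} is that Hilbertian Krull domains have this property. Our purpose is to give a simpler proof of it (Theorem \ref{thm:krull}). We also shorten the proofs of its two companions in \cite{BDK}, on polynomial rings (Theorem \ref{thm:poly}) and on the Schinzel Hypothesis (Theorem \ref{thm:schinzel}). No result of \cite{BDK} is used.

\subsection{Integrally Hilbertian rings}

Let $\cZ$ be a domain with fraction field $\cQ$. Let $\uT=(T_1,\dots,T_k)$ and $\uY=(Y_1,\dots,Y_n)$ be indeterminates, called \emph{parameters} and \emph{variables} respectively. We call a family $P_1,\dots,P_s\in\cZ[\uT,\uY]$ \emph{admissible} if each $P_i$ is irreducible in $\cQ[\uT,\uY]$ and has positive degree in $\uY$. A subset of $\cZ^k$ is \emph{Zariski-dense} if no nonzero element of $\cQ[\uT]$ vanishes on it.

\begin{defn}\label{def:hilb}
Suppose that $\cZ$ has characteristic $0$, or has characteristic $p>0$ and $\cZ\neq\cZ^p$. It is a \emph{Hilbertian ring} if, for all $k,n,s\geq1$ and every admissible family, the points $\ul t\in\cZ^k$ at which all the $P_i(\ul t,\uY)$ are irreducible in $\cQ[\uY]$ form a Zariski-dense set.
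\end{defn}

Such a ring is infinite. A \emph{fixed divisor} of $P\in\cZ[\uT,\uY]$ w.r.t.\ $\uT$ is a nonzero nonunit of $\cZ$ that divides $P(\ul u,\uY)$ for all $\ul u\in\cZ^k$.

\begin{defn}[{\cite[Definition 1.2]{BDK}}]\label{def:inthilb}
The domain $\cZ$ is \emph{integrally Hilbertian} if, for all $k,n,s\geq 1$ and every admissible family whose product $P=P_1\cdots P_s$ has no fixed divisor w.r.t.\ $\uT$, the points $\ul t\in\cZ^k$ with the following two properties form a Zariski-dense set:
\begin{itemize}
\item[(a)] each $P_i(\ul t,\uY)$ is irreducible in $\cQ[\uY]$;
\item[(b)] no nonunit of $\cZ$ divides $P(\ul t,\uY)$.
\end{itemize}
\end{defn}

The first assertion below is \cite[Theorem 1.3]{BDK}.

\begin{thm}\label{thm:krull}
Every Hilbertian Krull domain $\cZ$ is integrally Hilbertian. More precisely, let $P_1,\dots,P_s$ be any admissible family, with product $P$. Then for $\ul t$ in a Zariski-dense subset of $\cZ^k$, each $P_i(\ul t,\uY)$ is irreducible in $\cQ[\uY]$, and every nonunit of $\cZ$ dividing $P(\ul t,\uY)$ is a fixed divisor of $P$ w.r.t.\ $\uT$.
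\end{thm}

The theorem applies for instance to the ring of integers of every number field. As observed in \cite{BDK}, its two hypotheses are stable under the usual operations, which gives the following.

\begin{cor}\label{cor:ext}
The localizations of a Hilbertian Krull domain, and its integral closures in finite extensions of its fraction field, are integrally Hilbertian.
\end{cor}

\begin{rmk}[Earlier work]
The subject starts with Schinzel's theorem on coprime values of polynomials over $\mathbb Z$ \cite{Sch02}. Bodin, D\`ebes, K\"onig and Najib treated Hilbertian UFDs, and Hilbertian Dedekind domains when $k=1$ \cite[Theorem 1.6]{BDKN22}. For rings of integers of global fields there is also a counting proof, which gives a positive density of good points \cite{BD23,BDW}.

The only treatment of general Krull domains that we know of is \cite{BDK}. It tests divisibility on irreducible elements. Its ingredients are the finiteness of the set of irreducibles with given support (through Dickson's lemma), a study of the primes with small residue field, an approximation lemma, and a Bertini--Noether theorem for coprimality. None of these enters our proof of Theorem \ref{thm:krull}. The approximation lemma in fact has to be avoided: see \S\ref{ssec:counter}.
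\end{rmk}

We keep the outline of \cite{BDKN22,BDK}, which is to specialize one parameter at a time inside an arithmetic progression. Three things make the proof short.

\smallskip\noindent
(1) Divisibility is tested on a single ideal for each height-one prime, namely its first symbolic power that does not divide all values of $P$. These ideals were used for Dedekind domains and $k=1$ in \cite[\S 2.2]{BDKN22}.

\smallskip\noindent
(2) The Chinese remainder theorem is replaced by a linear recurrence satisfied by the sequence $m\mapsto P(e^m\ul u,\uY)$ (Lemma \ref{lem:glue}). This is the key step, and it treats all primes alike, maximal or not. The recurrence is a closed form of the classical argument for localizing integer-valued polynomials \cite[\S I.2]{CC97}.

\smallskip\noindent
(3) A B\'ezout relation along one line parallel to the $T_1$-axis deals with all but finitely many primes, whatever their residue fields. For $k=1$ this is \cite[Lemma 2.1]{BDKN22}. Restricting to a line that misses a subset of codimension two is a familiar device in strong approximation, see e.g.\ \cite[Lemma 1.1]{Wei}.

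\smallskip
The same argument reaches some rings that need not be Krull domains.

\begin{thm}[{see \cite[Theorem 1.6]{BDK}}]\label{thm:poly}
For every domain $\cR$, the ring $\cR[U]$ is integrally Hilbertian.
\end{thm}

\subsection{Schinzel type applications}

The Schinzel Hypothesis predicts that irreducible polynomials over $\mathbb Z$ whose product has no fixed divisor take prime values simultaneously, infinitely often. Here is its analogue with $\cZ[\uY]$ in place of $\mathbb Z$.

\begin{thm}\label{thm:schinzel}
Let $\cZ$ be a Hilbertian ring, for example an integrally Hilbertian ring. Let $k,n,s\geq1$ and $A>0$. Let $P_1,\dots,P_s\in\cZ[\uT,\uY]$ be irreducible in $\cQ(\uY)[\uT]$, and suppose that no nonunit of $\cZ[\uY]$ divides their product $P$.
\begin{itemize}
\item[(a)] There is a Zariski-dense set of $\ul M\in\cZ[\uY]^k$ such that $\deg_{Y_l}M_j>A$ for all $j,l$, and each $P_i(\ul M,\uY)$ is irreducible in $\cZ[\uY]$.
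\item[(b)] If $\cZ$ is a Krull domain and $P$ has no fixed divisor w.r.t.\ $(\uT,\uY)$, one may also require that $P(\ul M,\uY)$ have no fixed divisor w.r.t.\ $\uY$.
\end{itemize}
\end{thm}

\begin{rmk}
For integrally Hilbertian $\cZ$ this is \cite[Theorem 1.7]{BDK}, which extends \cite[Theorem 1.1]{BDN20}. Our hypothesis is strictly weaker: $\mathbb Z[\sqrt5]$ is Hilbertian but not integrally Hilbertian \cite{BDKN22}. We do not recover the explicit degrees of \cite[Theorems 5.3 and 5.4]{BDK}, nor do we consider for $\cR[U]$ the auxiliary ``locally Schinzel'' property used there.
\end{rmk}

Section \ref{sec:setup} states Theorem \ref{thm:ideals}, a version of Theorem \ref{thm:krull} for families of ideals. Both are proved in Section \ref{sec:proof}. Section \ref{sec:poly}, which plays no part in these proofs, contains those of Theorems \ref{thm:poly} and \ref{thm:schinzel}. From now on the tuples $\uT$ and $\uY$ are allowed to be empty.

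\section{Independent families of ideals}\label{sec:setup}

We fix terminology in \S\ref{ssec:prelim} and state the general result in \S\ref{ssec:main}. In \S\ref{ssec:counter} we explain why simultaneous congruences cannot be used to prove it.

\subsection{Preliminaries}\label{ssec:prelim}

\subsubsection{Ring theory}
We use the standard description of Krull domains \cite[Ch.~VII, \S1]{Bou}. The localization at each height-one prime $\fp$ is a discrete valuation ring, with normalized valuation $v_\fp$, and:
\begin{itemize}
\item[(K1)] a nonzero element of $\cZ$ lies in only finitely many height-one primes;
\item[(K2)] a nonzero $a\in\cZ$ divides $b\in\cZ$ as soon as $v_\fp(a)\leq v_\fp(b)$ for all height-one primes $\fp$.
\end{itemize}
The valuation of a polynomial means the least valuation of its coefficients.

In any domain, an element $e$ is \emph{regular modulo} an ideal $\fa$ if $ex\in\fa$ implies $x\in\fa$. A product of such elements is again regular modulo $\fa$.

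\subsubsection{Fixed divisors}
An ideal $\fa\subset\cZ$ is a \emph{fixed divisor} of $P\in\cZ[\uT,\uY]$ w.r.t.\ $\uT$ if $P(\ul u,\uY)\equiv0\pmod\fa$ for all $\ul u\in\cZ^k$. For $k=0$ this just says that $P\equiv 0\pmod\fa$.

\subsection{Main result}\label{ssec:main}

\begin{defn}
A set $\cA$ of proper ideals of $\cZ$ is \emph{independent} if
\begin{itemize}
\item[(I1)] a nonzero element of $\cZ$ lies in only finitely many members of $\cA$;
\item[(I2)] for distinct $\fa,\fb\in\cA$, some element of $\fb$ is regular modulo $\fa$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:ideals}
Let $\cA$ be an independent set of ideals of a Hilbertian ring $\cZ$. Let $P_1,\dots,P_s$ be an admissible family whose product $P$ has no fixed divisor in $\cA$ w.r.t.\ $\uT$. Then for $\ul t$ in a Zariski-dense subset of $\cZ^k$, each $P_i(\ul t,\uY)$ is irreducible in $\cQ[\uY]$, and $P(\ul t,\uY)\not\equiv0\pmod\fa$ for all $\fa\in\cA$.
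\end{thm}

\subsection{Approximation inside a Krull domain can fail}\label{ssec:counter}
According to Lemma 2.3 in the arXiv version of \cite{BDK}, given distinct height-one primes $\fp_1,\dots,\fp_r$ of a Krull domain $\cZ$, elements $x_i\in\cZ$ and integers $n_i\geq0$, some $x\in\cZ$ satisfies $v_{\fp_i}(x-x_i)=n_i$ for all $i$. This is true in Dedekind domains. But in $\mathbb Q[V,W]$ no element is congruent to $0$ modulo $V$ and to $1$ modulo $W$, as one sees by evaluating at the origin. The property that \cite{BDK} derives from this lemma is nevertheless correct: see \S\ref{ssec:comments}(a).

\section{Proof of Theorems \ref{thm:krull} and \ref{thm:ideals}}\label{sec:proof}

The whole proof is in \S\S\ref{ssec:reduction}--\ref{ssec:end}. Corollary \ref{cor:ext} is deduced in \S\ref{ssec:cor}, and \S\ref{ssec:comments} collects some by-products.

\subsection{Reduction of Theorem \ref{thm:krull} to Theorem \ref{thm:ideals}}\label{ssec:reduction}
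For each height-one prime $\fp$ of the Krull domain $\cZ$, put
\begin{equation}\label{eq:ap}
\mu_\fp=\min_{\ul u\in\cZ^k}v_\fp\bigl(P(\ul u,\uY)\bigr),\qquad \fa_\fp=\{x\in\cZ\mid v_\fp(x)>\mu_\fp\}.
\end{equation}
The minimum is finite, since $P\neq0$ and $\cZ$ is infinite. By construction, $\fa_\fp$ is not a fixed divisor of $P$.

The ideals $\fa_\fp$ form an independent set. Indeed (I1) follows from (K1), as $\fa_\fp\subset\fp$. If $\fq\neq\fp$ also has height one, there is an $x\in\fq\setminus\fp$. Then $x^{\mu_\fq+1}$ lies in $\fa_\fq$, and it is regular modulo $\fa_\fp$ because $v_\fp(x)=0$. This is (I2).

Let $\ul t$ be any of the points given by Theorem \ref{thm:ideals}. Then $v_\fp(P(\ul t,\uY))=\mu_\fp$ for all $\fp$. If $a\in\cZ$ divides $P(\ul t,\uY)$, we get $v_\fp(a)\leq\mu_\fp\leq v_\fp(P(\ul u,\uY))$ for all $\fp$ and all $\ul u\in\cZ^k$. By (K2), $a$ divides every $P(\ul u,\uY)$. \qed

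\subsection{Preliminary lemma}\label{ssec:lemma}

\begin{lem}\label{lem:glue}
Let $\cS$ be a finite independent set of ideals of a domain $\cZ$, none of which is a fixed divisor of $P\in\cZ[\uT,\uY]$ w.r.t.\ $\uT$. Then some $\ul u\in\cZ^k$ satisfies $P(\ul u,\uY)\not\equiv0\pmod\fa$ for all $\fa\in\cS$.
\end{lem}

\begin{proof}
Fix $\fa\in\cS$, and $\ul w\in\cZ^k$ with $P(\ul w,\uY)\not\equiv0\pmod\fa$. Multiplying elements given by (I2), we find $e\in\cZ$ that is regular modulo $\fa$ and lies in all other members of $\cS$. Write $P=H_0+\dots+H_d$, with $H_j$ homogeneous of degree $j$ in $\uT$, and put
\[
\chi(X)=(X-1)(X-e)\cdots(X-e^d)=\sum_{m=0}^{d+1}\gamma_mX^m .
\]
Since $P(e^m\ul w,\uY)=\sum_je^{jm}H_j(\ul w,\uY)$, we have
\[
\sum_{m=0}^{d+1}\gamma_m\,P(e^m\ul w,\uY)=\sum_{j=0}^d\chi(e^j)\,H_j(\ul w,\uY)=0 .
\]
Up to sign $\gamma_0$ is a power of $e$, so the term $m=0$ on the left is nonzero modulo $\fa$. Hence so is a term with $m\geq1$. For this $m$, put $\ul u_\fa=e^m\ul w$. Then $P(\ul u_\fa,\uY)\not\equiv0\pmod\fa$, and $\ul u_\fa\equiv\ul 0$ modulo every other member of $\cS$.

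The point $\ul u=\sum_{\fa\in\cS}\ul u_\fa$ is congruent to $\ul u_\fa$ modulo $\fa$ for each $\fa\in\cS$, so it has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ideals}}\label{ssec:end}
We use induction on $k$. For $k=0$ the conclusion is the hypothesis. Let $k\geq1$ and $\uT'=(T_2,\dots,T_k)$.

\medskip\noindent
{\bf Step 1: a B\'ezout relation.}
Let $c_1,\dots,c_r\in\cZ[\uT]$ be the coefficients of $P$ as a polynomial in $\uY$. Every irreducible factor of $P$ in $\cQ[\uT,\uY]$ involves $\uY$, so the $c_j$ are coprime in $\cQ[\uT]$. By Gauss's lemma they are coprime in the principal ideal domain $\cQ(\uT')[T_1]$. Clearing denominators in a B\'ezout relation gives
\begin{equation}\label{eq:bezout}
g_1c_1+\dots+g_rc_r=\Delta,\qquad g_j\in\cZ[\uT],\quad 0\neq\Delta\in\cZ[\uT'].
\end{equation}
As $\cZ$ is infinite, we can fix $\ul b\in\cZ^{k-1}$ with $\delta:=\Delta(\ul b)\neq0$.

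\medskip\noindent
{\bf Step 2: an arithmetic progression.}
The set $\cS=\{\fa\in\cA\mid\delta\in\fa\}$ is finite by (I1). Let $\ul u=(u_1,\ul u')$ be given by Lemma \ref{lem:glue} for $\cS$. We claim that \emph{for every $t_1\in u_1+\delta\cZ$, the polynomial $P(t_1,\uT',\uY)$ has no fixed divisor in $\cA$ w.r.t.\ $\uT'$.} Let $\fa\in\cA$.
\begin{itemize}
\item If $\delta\in\fa$, then $P(t_1,\ul u',\uY)\equiv P(\ul u,\uY)\not\equiv0\pmod\fa$.
\item If $\delta\notin\fa$, then $P(t_1,\ul b,\uY)\not\equiv0\pmod\fa$, because by \eqref{eq:bezout} its coefficients generate an ideal containing $\delta$.
\end{itemize}

\medskip\noindent
{\bf Step 3: Hilbert specialization.}
The polynomials $P_i(u_1+\delta T_1,\uT',\uY)$ are irreducible in $\cQ[\uT,\uY]$. Apply Definition \ref{def:hilb} to them, with $T_1$ as the only parameter and $(\uT',\uY)$ as the variables. We get infinitely many $t_1\in u_1+\delta\cZ$ for which all the $P_i(t_1,\uT',\uY)$ are irreducible in $\cQ[\uT',\uY]$. Discard the finitely many $t_1$ for which a degree in $\uY$ drops.

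For each remaining $t_1$, the polynomials $P_i(t_1,\uT',\uY)$ form an admissible family, and by Step 2 the induction hypothesis applies to it. So $(t_1,\ul t')$ has the two required properties for all $\ul t'$ in a Zariski-dense subset of $\cZ^{k-1}$. A polynomial vanishing at all these points is divisible by $T_1-t_1$ for infinitely many $t_1$, and is therefore zero. This proves Theorem \ref{thm:ideals}, and with it Theorem \ref{thm:krull}. \qed

\subsection{Proof of Corollary \ref{cor:ext}}\label{ssec:cor}
The rings in question are Krull domains \cite[Ch.~VII, \S1, nos.~4 and 8]{Bou}, so we only have to check that they are Hilbertian. For localizations this is immediate. For a finite extension $L/\cQ$ it is standard; we recall the argument, treating separable and purely inseparable extensions in turn.

If $L/\cQ$ is separable, every Hilbert subset of $L^k$ contains a Hilbert subset of $\cQ^k$ \cite[Corollary 13.2.3]{FJ23}, and hence a Zariski-dense subset of $\cZ^k$.

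Suppose that $L^q\subset\cQ$, with $q$ a power of the characteristic. As $L$ is imperfect, it suffices to check Definition \ref{def:hilb} for families of polynomials $f\in L[\uT,Y]$ that are separable in a single variable $Y$ \cite[Proposition 4.2]{BDN20}. Raising the $Y$-coefficients of such an $f$ to the power $q$ gives $g\in\cQ[\uT,Y]$. It is separable and irreducible over $L(\uT)^q$, hence irreducible over the purely inseparable extension $\cQ(\uT)$. For $\ul t$ in a Zariski-dense subset of $\cZ^k$, all the $g(\ul t,Y)$ are thus irreducible over $\cQ$. Then the $f(\ul t,Y)$ are irreducible over $L$, since a factorization would give one of $g(\ul t,Y)$ by raising coefficients to the power $q$. \qed

\subsection{Final comments}\label{ssec:comments}
(a) Let $\cZ$ be a Krull domain, and let $a_1,\dots,a_r$ be nonzero nonunits, none of them a fixed divisor of $P$. By (K2) each $a_i$ lies in one of the ideals \eqref{eq:ap}. So Lemma \ref{lem:glue} gives a point $\ul u$ such that no $a_i$ divides $P(\ul u,\uY)$. This is the property (NVA) for which \cite[\S3.4]{BDK} invokes the lemma discussed in \S\ref{ssec:counter}.

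\smallskip\noindent
(b) Pairwise incomparable prime ideals satisfy (I2). Hence the nonzero primes of a Dedekind domain form an independent set. So do the nonzero principal primes of any domain in which nonzero elements have finitely many prime divisors up to units. In particular, Theorems \ref{thm:krull} and \ref{thm:ideals} contain all the positive cases of \cite[Theorem 2.18(b)]{BDK}, including that of the near UFDs of \cite{BDKN22}.

\section{Polynomial rings: proof of Theorems \ref{thm:poly} and \ref{thm:schinzel}}\label{sec:poly}

Both theorems rest on Kronecker's substitution, recalled in \S\ref{ssec:kron}. They are proved in \S\ref{ssec:poly} and \S\ref{ssec:schinzel}. The idea of separating coefficients by substituting a high power of a variable is also present in \cite[\S4 and \S6.1]{BDK}.

\subsection{Preliminary lemmas}\label{ssec:kron}
Given an integer $C\geq2$, put
\begin{equation}\label{eq:kron}
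N=C^{k+1},\qquad \ul m=(U^{C},U^{C^2},\dots,U^{C^k}).
\end{equation}

\begin{lem}\label{lem:kron}
Let $K$ be a field and $\ul X$ a tuple of indeterminates. Let $G\in K[U,\uT,\ul X]$ have degree $<C$ in each of $U,T_1,\dots,T_k$. If $\ul t\in K[U,\ul X]^k$ and $\ul t\equiv\ul m\pmod{U^N}$, then every coefficient of $G$ in $K$ is a coefficient of $G(U,\ul t,\ul X)$.
\end{lem}

\begin{proof}
Substituting $\ul m$ for $\uT$ sends $U^{i_0}T_1^{i_1}\cdots T_k^{i_k}$ to $U^{i_0+i_1C+\dots+i_kC^k}$. For $0\leq i_j<C$, these exponents are distinct and less than $N$. Moreover $G(U,\ul t,\ul X)\equiv G(U,\ul m,\ul X)\pmod{U^N}$.
\end{proof}

The next lemma, which is \cite[Proposition 2.14]{BDK}, only serves to justify the words ``for example'' in Theorem \ref{thm:schinzel}.

\begin{lem}
An integrally Hilbertian ring $\cZ$ is Hilbertian.
\end{lem}

\begin{proof}
The ring is infinite, as it has a Zariski-dense subset. In characteristic $p$, specializing $Y^p-T$ shows that $\cZ\neq\cZ^p$. Given an admissible family, choose $\ul y\in\cZ^n$ such that all the $h_i=P_i(\uT,\ul y)$ are nonzero. The polynomials $h_i^{-1}P_i(\uT,\ul y+h_i\uY)$ lie in $\cZ[\uT,\uY]$, are irreducible in $\cQ(\uT)[\uY]$, and equal $1$ at $\uY=\ul 0$. So they form an admissible family whose product has no fixed divisor. Apply Definition \ref{def:inthilb} to it, and discard the points where some $h_i$ vanishes. At the remaining points $\ul t$, the $P_i(\ul t,\uY)$ are irreducible in $\cQ[\uY]$.
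\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}\label{ssec:poly}
Let $\cZ=\cR[U]$, and let $K$ be the fraction field of $\cR$. Every domain with fraction field $K(U)$ is Hilbertian \cite[Theorem 4.6]{BDN20}. If $\cR$ is finite, $\cZ$ is a principal ideal domain and Theorem \ref{thm:krull} applies. So assume $\cR$ infinite.

Let $P_1,\dots,P_s$ be an admissible family whose product $P$ has no fixed divisor. Write $P=gB$, where $g\in K[U]$ and $B\in K[U][\uT,\uY]$ has coprime coefficients in $K[U]$. Let $\pi$ range over the monic irreducible elements of $K[U]$. Since $\cR$ is an infinite subset of the field $K[U]/(\pi)$, we have:

\smallskip\noindent
$(*)$ \emph{an element of $K[U][\uT,\uY]$ that is nonzero modulo $\pi$ remains so for some value of $\uT$ in $\cR^k$.}

\smallskip\noindent
After translating $\uT$, we may thus assume that $B(\ul 0,\uY)\not\equiv0\pmod U$.

Take $C\geq 2$ larger than the degrees of $P$ in $U,T_1,\dots,T_k$, and $N,\ul m$ as in \eqref{eq:kron}. Then $B(\ul m+U^N\uT,\uY)$ is nonzero modulo every $\pi$. For $\pi=U$ we have just arranged this, and for $\pi\neq U$ the substitution is invertible modulo $\pi$. By $(*)$, none of the ideals
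\[
\fa_\pi=\{x\in\cZ\mid v_\pi(x)>v_\pi(g)\}
\]
is a fixed divisor of $P(\ul m+U^N\uT,\uY)$. They form an independent set, because $\fa_\pi$ is contained in $\pi K[U]$ and contains a nonzero constant multiple of a power of $\pi$.

Apply Theorem \ref{thm:ideals} to the admissible family $P_i(\ul m+U^N\uT,\uY)$. We obtain a Zariski-dense set of $\ul t\in\ul m+U^N\cZ^k$ such that the $P_i(\ul t,\uY)$ are irreducible over $K(U)$ and $v_\pi(P(\ul t,\uY))\leq v_\pi(g)$ for all $\pi$. Suppose that $a\in\cZ$ divides $P(\ul t,\uY)$. Then $a$ divides $g$ in $K[U]$, so $G=P/a$ lies in $K[U,\uT,\uY]$. Its value at $\uT=\ul t$ has coefficients in $\cR$, hence so does $G$, by Lemma \ref{lem:kron}. Thus $a$ divides $P$ in $\cZ[\uT,\uY]$. As $P$ has no fixed divisor, $a$ is a unit. \qed

\subsection{Proof of Theorem \ref{thm:schinzel}}\label{ssec:schinzel}
(a) Take $C\geq2$ larger than $A$ and than all partial degrees of $P$. Choose $\ul z\in\cZ^{k+n}$ with $P(\ul z)\neq0$, and translate $(\uT,\uY)$ so that $\ul z$ is the origin. This changes neither the partial degrees nor the statement to be proved. With $U=Y_1$, $N=C^{k+1}$ and new parameters $\ul\Lambda=(\Lambda_1,\dots,\Lambda_k)$, put
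\[
M_j(\ul\Lambda)=U^{C^j}+\Lambda_jU^N+(Y_1\cdots Y_n)^{N+1}\qquad(j=1,\dots,k).
\]

By Gauss's lemma $P_i=g_iB_i$, where $g_i\in\cQ[\uY]$, and $B_i\in\cZ[\uT,\uY]$ is irreducible in $\cQ[\uT,\uY]$ and involves $\uT$. Let $F_i=B_i(\ul M(\ul\Lambda),\uY)$. The substitution $\uT=\ul M(\ul\Lambda)$ is invertible over $\cQ[\uY,1/U]$, so $F_i$ is irreducible in $\cQ[\ul\Lambda,\uY,1/U]$. Also $F_i(\ul\Lambda,\ul0)=B_i(\ul 0,\ul 0)$ is a nonzero constant. Hence $F_i$ involves $\uY$ and is not divisible by $U$. The family $F_1,\dots,F_s$ is therefore admissible, with parameters $\ul\Lambda$.

By Definition \ref{def:hilb}, the $F_i(\ul\lambda,\uY)$ are irreducible in $\cQ[\uY]$ for $\ul\lambda$ in a Zariski-dense subset of $\cZ^k$. The corresponding tuples $\ul M=\ul M(\ul\lambda)$ have all partial degrees equal to $N+1>A$. They are Zariski-dense in $\cZ[\uY]^k$, since density is preserved by extending scalars to $\cQ(\uY)$ and by invertible affine maps.

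The polynomial $P_i(\ul M,\uY)=g_iF_i(\ul\lambda,\uY)$ is nonconstant. Suppose that it equals $ab$, with $a,b\in\cZ[\uY]$. In $\cQ[\uY]$, the prime $F_i(\ul\lambda,\uY)$ divides one factor, say $b$, and then $a$ divides $g_i$. So $G=P_i/a$ lies in $\cQ[\uT,\uY]$, and $G(\ul M,\uY)=b$. By Lemma \ref{lem:kron}, $G$ has coefficients in $\cZ$. Thus $a$ divides $P$ in $\cZ[\uT,\uY]$, and is a unit by hypothesis.

\medskip\noindent
(b) It is enough to choose $\ul z$ with more care, setting aside the small residue fields as in \cite[\S6.2]{BDK}. The partial degrees of $f=P(\ul M,\uY)$ are at most $D=C+kC(N+1)$, whatever $\ul z$ is. Let $\cS$ be the set of height-one primes $\fp$ such that $P\equiv0\pmod\fp$ or $|\cZ/\fp|\leq D$. It is finite by (K1), since the primes of the second kind contain $\prod_{q=2}^D(x^q-x)$ for every $x\in\cZ$, and this product is nonzero for some $x$.

Define $\mu_\fp$ and $\fa_\fp$ by \eqref{eq:ap}, with all of $(\uT,\uY)$ as parameters. By Lemma \ref{lem:glue}, we may take $\ul z$ such that $v_\fp(P(\ul z))=\mu_\fp$ for all $\fp\in\cS$. (This forces $P(\ul z)\neq0$ unless $\cS$ is empty, in which case we choose $\ul z$ as before.) After the translation, $\ul M$ vanishes at $\uY=\ul 0$, so $v_\fp(f(\ul 0))=\mu_\fp$ for $\fp\in\cS$. For $\fp\notin\cS$, the polynomial $f$ is nonzero modulo $\fp$ by Lemma \ref{lem:kron}, and its partial degrees are less than $|\cZ/\fp|$, so it takes a value outside $\fp$. A common divisor $a\in\cZ$ of the values of $f$ therefore satisfies $v_\fp(a)\leq\mu_\fp$ for all $\fp$. By (K2) it divides all values of $P$, so it is a unit. \qed

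\end{document}
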